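\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\lb}{{[\![}}
\newcommand{\rb}{{]\!]}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Differential equations and automorphic $q$-series]{Algebraic differential equations and the $q$-series of automorphic $L$-functions}
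\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all automorphic $L$-functions $\sum a_n n^{-s}$, of any degree and in any normalization, for which the power series $\sum a_n q^n$ satisfies an algebraic differential equation. Up to an integer shift of $s$, they are the Dirichlet $L$-functions and the $L$-functions of holomorphic newforms and Eisenstein series. Thus the differential equations of Jacobi and Ramanujan have no analogue for Maass forms or for $\GL_d$ with $d \geq 3$. For example, the series counting the ideals of a number field by norm is differentially algebraic only for $\Q$ and for imaginary quadratic fields. We also prove a differential independence theorem in each degree, which applies to any finite set of Maass newforms. The proofs use the exponentially small terms in the expansion at $q=1$ to produce infinitely many independent solutions of a linear differential equation.
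\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper has two aims. One is to decide, for every automorphic $L$-function $\sum a_n n^{-s}$, whether the series $\sum a_n q^n$ satisfies an algebraic differential equation, as it does when it is a modular form. The other is to rule out differential relations among several series that satisfy no such equation individually.

\subsection{Main results about $q$-series of $L$-functions}

Let $\theta = q\frac{d}{dq}$. A series $F \in \C\lb q\rb$ is \emph{differentially algebraic} when $P(F, \theta F, \dotsc, \theta^n F) = 0$ for some non-zero polynomial $P$ with coefficients in $\C[q]$. Ramanujan showed that $\C[E_2,E_4,E_6]$ is stable under $\theta$ \cite{Ram16}, and it follows that every holomorphic modular form is differentially algebraic; see also \cite{Mah69}. These equations are an essential input to Nesterenko's theorem on values of modular forms \cite{Nes96}. One would like to know which other arithmetic series have them.

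\begin{ques}
\label{ques: main}
For which multiplicative functions $n \mapsto a_n$ is $\sum_{n \geq 1} a_n q^n$ differentially algebraic?
\end{ques}

For \emph{linear} differential equations with polynomial coefficients, the corresponding question was answered by B\'ezivin \cite{Bez95} and Bell--Bruin--Coons \cite{BBC12}. No modular forms occur there. For non-linear equations, the classical criteria concern denominators, growth, or long gaps in the coefficients (see e.g.\ \cite{LR86}). They do not distinguish a holomorphic newform from its symmetric square.

We answer Question \ref{ques: main} for the coefficients of all automorphic $L$-functions.

\begin{defn}
\label{defn: automorphic}
An \emph{automorphic $L$-function} is a non-empty finite product
\[
L(s) = \prod_i L(s+\kappa_i, \pi_i) = \sum_{n \geq 1} a_n n^{-s}
\]
of finite parts of standard $L$-functions. Here $\kappa_i \in \C$, and $\pi_i$ is a unitary cuspidal automorphic representation of $\GL_{n_i}$ over a number field $K_i$. The \emph{degree} of $L$ is $d = \sum_i n_i[K_i:\Q]$, and its \emph{$q$-series} is $F_L = \sum_{n \geq 1} a_n q^n$.

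We call $L$ \emph{classical} if, for some $j \in \Z$, the series $\sum_{n \geq 1} n^j a_n q^n$ is one of the following:
\begin{itemize}
\item $\sum_{n \geq 1} \chi(n) q^n$ for a Dirichlet character $\chi$;
\item the non-constant part of a holomorphic modular form of integer weight on some $\Gamma_1(M)$, or of a multiple of $E_2$.
\end{itemize}
\end{defn}

\begin{thm}[{\S\ref{subsec: proof classification}}]
\label{thm: main intro}
The $q$-series of an automorphic $L$-function $L$ is differentially algebraic if and only if $L$ is classical. This never happens in degree $d \geq 3$.
\end{thm}

\begin{cor}
\label{cor: examples}
\leavevmode
\begin{enumerate}
\item For a number field $K$, the series $\sum_{0 \neq \mathfrak a \subset \mathcal O_K} q^{N\mathfrak a}$ is differentially algebraic if and only if $K$ is $\Q$ or is imaginary quadratic.
\item Let $a(n)$ be the Hecke eigenvalues of a cuspidal Maass newform of weight $0$. There is no $\kappa \in \C$ for which $\sum a(n) n^{-\kappa} q^n$ is differentially algebraic.
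\item The $q$-series of $\zeta(s)^k$ for $k \geq 3$, and of $L(s, \mathrm{Sym}^k \Delta)$ for $k \geq 2$, are not differentially algebraic.
\end{enumerate}
\end{cor}

\begin{rem}
In degree $d \geq 2$ we deduce the theorem from a statement about Dirichlet series with a functional equation, Theorem \ref{thm: general}. That statement requires no Euler product, and it allows the coefficients of the differential equation to be any functions meromorphic at $q=1$. The functional equation is essential to our method. We do not answer Question \ref{ques: main} for arbitrary multiplicative functions.
\end{rem}

\subsection{Differential independence}

Series $F_1, \dotsc, F_r$ are \emph{differentially independent} when the $\theta^j F_i$, for $j \geq 0$ and $1 \leq i \leq r$, are algebraically independent over $\C(q)$. Write $L(s,\pi) = \sum a_\pi(n) n^{-s}$.

\begin{thm}[{\S\ref{subsec: proof independence}}]
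\label{thm: independence intro}
Let $d \geq 2$, let $\pi_1, \dotsc, \pi_r$ be unitary cuspidal automorphic representations of $\GL_d(\A_\Q)$, and let $\kappa_1, \dotsc, \kappa_r \in \C$. Assume that no $L(s+\kappa_i,\pi_i)$ is classical, and that
\begin{enumerate}
\item[(a)] for each $i$, we have $a_{\pi_i}(p) \neq 0$ for infinitely many primes $p$;
\item[(b)] for each $i \neq j$ and each $\beta \in \C$, we have $a_{\pi_i}(p) \neq p^\beta a_{\pi_j}(p)$ for infinitely many primes $p$.
\end{enumerate}
Then the $q$-series of $L(s+\kappa_1,\pi_1), \dotsc, L(s+\kappa_r,\pi_r)$ are differentially independent.
\end{thm}

\begin{cor}
\label{cor: maass}
Let $a_1(n), \dotsc, a_r(n)$ be the Hecke eigenvalues of distinct normalized cuspidal Maass newforms of weight $0$. For any $\kappa_1, \dotsc, \kappa_r \in \C$, the series $\sum_n a_i(n) n^{-\kappa_i} q^n$ are differentially independent.
\end{cor}

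We do not treat families in which the degree varies.

\subsection{The method and earlier work}

Put $q = e^{-t}$ and $x = t^{-1/(d-1)}$. The functional equation splits $F_L$ into two parts. The first has polynomial growth on a sector in $x$ of opening greater than $\pi$. The second is a series of terms $g(x)e^{-\lambda x}$, whose exponents $\lambda$ are proportional to $m^{1/(d-1)}$ as $m$ runs over the support of the dual Dirichlet series. In degree $2$, splittings of this kind go back to Wigert. They underlie the period functions of Lewis--Zagier \cite{LZ01} and Bettin--Conrey \cite{BC13}, and their Stokes phenomena are studied by Fantini--Rella \cite{FR24}.

By a form of Watson's uniqueness theorem, a differential equation for $F_L$ also holds for this expansion, viewed as a formal sum. We then show that the linearized equation has too many solutions.

When $d \geq 3$, the exponents generate a group of infinite rank, and each additive function on that group gives a solution. This is the principle behind Ostrowski's theorem on Dirichlet series in the variable $s$ \cite{Ost20}, which we apply to the exponentially small terms at $q=1$.

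When $d=2$ the group has rank one, and the exponents alone cannot tell a Maass form from a holomorphic form. We use instead the jump of the first part across a Stokes line, and show that each term of the jump solves the linearized equation. This is an elementary instance of \'Ecalle's bridge equation \cite{Eca85}, which we prove directly. The jumps all vanish exactly in the classical case.

\subsection{Outline of the paper}

Section \ref{sec: expansions} sets up exponential expansions and proves the two statements about linearized equations. Section \ref{sec: FE} computes the expansion attached to a functional equation and proves Theorem \ref{thm: general}. Section \ref{sec: automorphic} treats degree $1$ by a separate monodromy argument and then proves the results stated above.

\section{Exponential expansions}
\label{sec: expansions}

This section contains the analysis and differential algebra that we need. No Dirichlet series appear in it.

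\subsection{Conventions for differential polynomials}

Let $A$ be a commutative $\C$-algebra with a derivation $\partial$, and let $Y = (Y_1, \dotsc, Y_r)$. We write $A\{Y\}$ for the polynomial ring over $A$ in the symbols $Y_i^{(j)}$, $j \geq 0$. Let $y = (y_1, \dotsc, y_r)$ lie in a differential ring containing $A$. For $P \in A\{Y\}$, the \emph{linearization} of $P$ at $y$ consists of the operators
\[
d_iP_y = \sum_{j \geq 0} \frac{\partial P}{\partial Y_i^{(j)}}(y)\, \partial^j \qquad (1 \leq i \leq r).
\]
A \emph{relation} for $y$ over $A$ is a non-zero $P \in A\{Y\}$ with $P(y) = 0$. It is \emph{minimal} if its total degree is as small as possible.

\begin{lem}
\label{lem: minimal}
If $P$ is a minimal relation for $y$, then $d_iP_y \neq 0$ for some $i$.
\end{lem}

\begin{proof}
The polynomial $P$ is not constant, so one of its partial derivatives is non-zero. That derivative has smaller degree than $P$, and hence does not vanish at $y$.
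\end{proof}

\subsection{Functions on wide sectors}

From now on $x$ lies on the Riemann surface of the logarithm and $\partial = d/dx$. Let $\cB$ denote the field of germs of single-valued functions that are meromorphic at $x = \infty$.

\begin{defn}
For a compact interval $J \subset \R$, let $\cA(J)$ be the ring of germs of functions that are holomorphic and bounded by a power of $|x|$ on a region $\{|x| > R,\ \arg x \in J'\}$, for some $R$ and some open interval $J' \supset J$. For $\phi \in \R$, let
\[
\cA_\phi = \cA([\phi - \tfrac{\pi}{2}, \phi + \tfrac{\pi}{2}]).
\]
\end{defn}

These rings are stable under $\partial$ by Cauchy's estimate. They contain $\cB$, $\log x$, and $x^\beta$ for all $\beta \in \C$. By \emph{the ray $\phi$} we mean the points with $\arg x = \phi$ and $|x|$ large. The following form of Watson's theorem is standard.

\begin{lem}
\label{lem: watson}
Let $g \in \cA_\phi$. If $g = O(e^{-c|x|})$ on the ray $\phi$ for some $c > 0$, then $g = 0$.
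\end{lem}

\begin{proof}
Rotate so that $\phi = 0$. Replacing $g(x)$ by $(x+R)^{-B}g(x+R)$ for large $R$ and $B$, we may assume that $g$ is holomorphic and bounded on a closed sector $|\arg x| \leq \eta\pi/2$, where $1 < \eta < 2$. For $a > 0$, consider $e^{aw}g(w^\eta)$ on the half-plane $\re w \geq 0$. It has exponential type, and it is bounded on the imaginary axis and on the positive real axis. The Phragm\'en--Lindel\"of principle in each quadrant shows that it is bounded. It is therefore bounded by its supremum on the imaginary axis, which does not depend on $a$. Now let $a \to \infty$.
\end{proof}

\subsection{Expansions along a ray}

Fix $\phi$, and put $v(\lambda) = \re(\lambda e^{i\phi})$, so that $|e^{-\lambda x}| = e^{-v(\lambda)|x|}$ on the ray $\phi$. Call an additive monoid $\Lambda \subset \C$ \emph{admissible} if $v$ is injective and non-negative on $\Lambda$, and $\{\lambda \in \Lambda : v(\lambda) \leq B\}$ is finite for every $B$. We order such a $\Lambda$ by $v$.

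Let $\cA_\phi\lb\Lambda\rb$ be the ring of formal sums $\sum_{\lambda \in \Lambda} g_\lambda[\lambda]$ with $g_\lambda \in \cA_\phi$, where
\[
[\lambda][\mu] = [\lambda+\mu], \qquad \partial(g[\lambda]) = (g' - \lambda g)[\lambda].
\]
The symbol $[\lambda]$ stands for $e^{-\lambda x}$. The \emph{support} of a sum is the set of exponents $\lambda$ with $g_\lambda \neq 0$. Its \emph{leading term} is the one with the smallest such exponent.

\begin{defn}
A smooth function $y$ on the ray $\phi$ has the \emph{expansion} $\hat y = \sum g_\lambda[\lambda]$ if, for all $B \geq 0$ and $j \geq 0$,
\[
\partial^j\Big(y - \sum_{v(\lambda) \leq B} g_\lambda(x) e^{-\lambda x}\Big) = O(e^{-B|x|}) \quad \text{on the ray } \phi.
\]
\end{defn}

\begin{lem}
\label{lem: transfer}
Expansions are unique. If $y_1, \dotsc, y_r$ have expansions and $P \in \cA_\phi\{Y\}$ satisfies $P(y) = 0$, then $P(\hat y) = 0$ in $\cA_\phi\lb\Lambda\rb$.
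\end{lem}

\begin{proof}
Suppose that the zero function has a non-zero expansion, with leading term $g[\lambda]$. Choose $B > v(\lambda)$ such that $v(\Lambda)$ does not meet $(v(\lambda), B]$. Then $g = O(e^{-(B-v(\lambda))|x|})$ on the ray, contradicting Lemma \ref{lem: watson}. This proves uniqueness. Expansions are compatible with sums, products and $\partial$, because each truncation and each of its derivatives has polynomial growth on the ray. Hence $P(\hat y)$ is an expansion of $P(y) = 0$.
\end{proof}

\begin{lem}
\label{lem: finite}
A non-zero linear differential operator with coefficients in $\cA_\phi\lb\Lambda\rb$ has a kernel in $\cA_\phi\lb\Lambda\rb$ of finite dimension over $\C$.
\end{lem}

\begin{proof}
Write the operator as $[\mu]T$ plus terms with larger exponents, where $T \neq 0$ has coefficients in $\cA_\phi$ and order $n$. If $g[\lambda]$ is the leading term of an element of the kernel, then $T(ge^{-\lambda x}) = 0$. A finite-dimensional subspace of the kernel has a basis whose leading terms are linearly independent. By Lemma \ref{lem: transfer}, the corresponding functions $ge^{-\lambda x}$ are linearly independent analytic solutions of $T$ on the ray. There can be at most $n$ of these.
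\end{proof}

\subsection{Solutions of the linearized equation}

Our first source of solutions is the grading by $\Lambda$. For an additive map $\chi : \Lambda \to \C$, let
\[
D_\chi\Big(\sum g_\lambda[\lambda]\Big) = \sum \chi(\lambda) g_\lambda[\lambda].
\]

\begin{prop}
\label{prop: ostrowski}
Let $\hat y \in \cA_\phi\lb\Lambda\rb^r$, and let $P \in \cA_\phi\{Y\}$ satisfy $P(\hat y) = 0$. Then
\[
\sum_i d_iP_{\hat y}(D_\chi \hat y_i) = 0 \quad \text{for every } \chi.
\]
If a single element $\hat y$ has a relation over $\cA_\phi$, then its support spans a finite-dimensional $\Q$-vector space.
\end{prop}

\begin{proof}
The map $D_\chi$ is a derivation that kills $\cA_\phi$ and commutes with $\partial$. Applying it to $P(\hat y) = 0$ gives the first claim. For the second, take $P$ minimal and let $V$ be the span of the support. As $\chi$ runs over $\mathrm{Hom}_\Q(\C,\C)$, the elements $D_\chi \hat y$ form a space isomorphic to $\mathrm{Hom}_\Q(V,\C)$. It is finite-dimensional by Lemmas \ref{lem: minimal} and \ref{lem: finite}.
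\end{proof}

Our second source is a jump between the rays $\pm\pi/4$. Let $\cD = \cA([-\frac{3\pi}{4}, \frac{3\pi}{4}])$, which is a subring of both $\cA_{\pi/4}$ and $\cA_{-\pi/4}$. Elements of either of the latter two rings are defined on both rays. Fix a real $\lambda > 0$. The monoid $\Z_{\geq 0}\lambda$ is admissible for both rays.

\begin{prop}
\label{prop: stokes}
Let $G^+ \in \cA_{\pi/4}^r$ and $G^- \in \cA_{-\pi/4}^r$. Assume that $G^+ - G^-$ has the same expansion
\[
W = \sum_{m \geq 1} W_m[m\lambda], \qquad W_m \in \cD^r,
\]
on both rays $\pm\pi/4$. Let $G$ be either $G^+$ or $G^-$, and let $P \in \cD\{Y\}$ satisfy $P(G) = 0$. Writing $W^1, \dotsc, W^r$ for the coordinates of $W$, we have
\[
\sum_i d_iP_G(W^i) = 0.
\]
\end{prop}

\begin{proof}
Let $I^\pm$ be the ideal of those $Q \in \cD\{Y\}$ with $Q(G^\pm) = 0$. For any $Q \in \cD\{Y\}$ and an indeterminate constant $c$, write
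\[
Q(Y + cW) = \sum_{m \geq 0} Q_m(c;Y)[m\lambda].
\]
Each $Q_m$ lies in $\cD\{Y\}[c]$, and $Q_0 = Q$.

On the ray $\pi/4$, the function $G^-$ has the expansion $G^+ - W$. So if $Q \in I^-$, then Lemma \ref{lem: transfer} gives $Q_0(G^+) = 0$. Thus $I^- \subset I^+$. On the ray $-\pi/4$, the function $G^+$ has the expansion $G^- + W$. So if $Q \in I^+$, then $Q_m(1;Y) \in I^-$ for all $m$. Taking $m=0$ shows that $I^+ = I^-$. Call this ideal $I$.

We have just seen that the substitution $Y \mapsto Y + W$, a continuous endomorphism of $\cD\{Y\}\lb\Z_{\geq 0}\lambda\rb$, preserves the sums having all coefficients in $I$. It fixes $W$, so its $c$th iterate is $Y \mapsto Y + cW$. Hence $P_m(c;G) = 0$ for all integers $c \geq 0$, and $P_m(c;G)$ vanishes as a polynomial in $c$. The vanishing of its linear coefficient, for all $m$, is the claim.
\end{proof}

\section{Dirichlet series with a functional equation}
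\label{sec: FE}

We now expand a $q$-series at $q=1$, using only the functional equation of its Dirichlet series, and apply \S\ref{sec: expansions} to the result.

\subsection{The general theorem}

\begin{defn}
\label{defn: FE}
Let $L(s) = \sum_{n \geq 1} a_n n^{-s}$, with $a_n$ of polynomial growth. We say that $L$ has a \emph{functional equation of degree $d$} if the following hold.
\begin{enumerate}
\item $L$ continues meromorphically to $\C$ with finitely many poles. In each vertical strip it has polynomial growth as $|\im s| \to \infty$.
\item There are $\mu_j, \nu_j \in \C$, a real $N > 0$, and a sequence $b_m$ of polynomial growth such that, for $\re u$ large,
\[
L(-u)\prod_{j=1}^d \Gamma\Big(\frac{\mu_j - u}{2}\Big) = N^u \prod_{j=1}^d \Gamma\Big(\frac{u + \nu_j}{2}\Big) \sum_{m \geq 1} b_m m^{-u}.
\]
\end{enumerate}
\end{defn}

\begin{thm}
\label{thm: general}
Let $L$ have a functional equation of degree $d$. Assume one of the following.
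\begin{enumerate}
\item $d \geq 3$, and the numbers $m^{1/(d-1)}$ with $b_m \neq 0$ span an infinite-dimensional $\Q$-vector space.
\item $d = 2$, infinitely many $b_m$ are non-zero, and $(\mu_1, \mu_2)$ is not a pair of integers of opposite parity.
\end{enumerate}
Then $F = \sum a_n q^n$ satisfies no non-trivial algebraic differential equation with coefficients meromorphic at $q = 1$.
\end{thm}

For the rest of this section, let $d \geq 2$ and put
\[
h = d-1, \qquad q = e^{-t}, \qquad t = x^{-h}, \qquad \omega = e^{-i\pi/(2h)}.
\]
Multiplication by $\omega^l$ means rotation by $-l\pi/(2h)$ on the Riemann surface of the logarithm. We regard $F$ as a function of $x$ for $|\arg x| < \pi/(2h)$. Since $\theta = h^{-1}x^{h+1}\partial$, an equation as in the theorem gives a relation for $F$ over $\cB$. It therefore suffices to rule out such relations.

\subsection{The expansion at $q=1$}
\label{subsec: expansion}

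The duplication and reflection formulas turn Definition \ref{defn: FE}(2) into
\[
\Gamma(-u)L(-u) = S \cdot H(u), \qquad H(u) = C\, M(u) \sum_{m \geq 1} b_m \Big(\frac{N}{2m}\Big)^u,
\]
where $C$ is a non-zero constant and
\[
S = \frac{\prod_{j=1}^d \sin\big(\pi(\mu_j - u)/2\big)}{\sin \pi u}, \qquad
M(u) = \frac{\prod_{j=1}^d \Gamma\big(\frac{u+\nu_j}{2}\big)\Gamma\big(\frac{u+2-\mu_j}{2}\big)}{\Gamma\big(\frac{u+1}{2}\big)\Gamma\big(\frac{u+2}{2}\big)}.
\]
The factor $S$ is a rational function of $z = e^{i\pi u/2}$. It has order exactly $2-d$ at both $z=0$ and $z = \infty$. Its other poles are simple and lie at fourth roots of unity. So we may write
\begin{equation}
\label{eq: partial fractions}
S = \rho(z) + \sum_{|l| \leq d-2} c_l z^l, \qquad \rho(z) = \sum_{\zeta^4 = 1} r_\zeta \frac{z}{z - \zeta}, \qquad c_{2-d} \neq 0.
\end{equation}

Fix a large real $\sigma \notin \Z$. For a rational function $f(z)$ with no poles outside $\{0, \infty, \pm 1, \pm i\}$, put
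\[
\Phi[f](x) = \frac{1}{2\pi i}\int_{\re u = \sigma} f(e^{i\pi u/2}) H(u)\, t^u\, du.
\]
By Stirling's formula, $|H(u)|\, e^{h\pi|\im u|/2}$ has polynomial growth on this line. Suppose that $f = O(z^a)$ as $z \to 0$ and $f = O(z^b)$ as $z \to \infty$. Then the integral converges for
\begin{equation}
\label{eq: sector}
-\frac{\pi}{2} + \frac{b\pi}{2h} < \arg x < \frac{\pi}{2} + \frac{a\pi}{2h},
\end{equation}
and it is $O(|x|^{-h\sigma})$ on closed subsectors. We also have $\Phi[z^l f](x) = \Phi[f](\omega^l x)$.

Start from $F = \frac{1}{2\pi i}\int \Gamma(s)L(s)t^{-s}\,ds$ and move the contour to $\re s = -\sigma$. This gives $F = R + \Phi[S]$, where the sum of residues $R$ is a finite linear combination of functions $x^\beta(\log x)^j$. Put
\[
G = R + \Phi[\rho], \qquad K = \Phi[1].
\]
Then \eqref{eq: partial fractions} gives
\begin{equation}
\label{eq: splitting}
F(x) = G(x) + \sum_{|l| \leq d-2} c_l K(\omega^l x) \qquad \text{for } |\arg x| < \frac{\pi}{2h}.
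\end{equation}
For $\rho$ we may take $a = 1$ and $b = 0$ in \eqref{eq: sector}. Hence $G \in \cA_\phi$ whenever $0 < \phi < \pi/(2h)$.

It remains to describe $K$. Put $\lambda_m = 2h(2m/N)^{1/h}$.

\begin{lem}
\label{lem: kernel}
There is a function $g$, holomorphic on the Riemann surface of the logarithm, such that
\[
K(x) = \sum_{m \geq 1} b_m\, g(\lambda_m x)\, e^{-\lambda_m x} \qquad \text{for } |\arg x| < \frac{\pi}{2}.
\]
There are $\gamma \neq 0$ and $\vartheta \in \C$ such that $g(x) \sim \gamma x^\vartheta$ as $x \to \infty$, uniformly for $|\arg x| \leq \pi$.
\end{lem}

\begin{proof}
Termwise integration gives $K = \sum_m b_m k(Nt/2m)$, where
\[
k(t) = \frac{C}{2\pi i}\int_{\re u = \sigma} M(u)t^u\,du.
\]
Substituting $u = 2w$ shows that $k(t)$ is a non-zero multiple of a Meijer function $G^{2d,0}_{2,2d}(Z)$ at $Z = t^{-2} = x^{2h}$. We use the theorem of Barnes \cite{Bar07}, as stated in \cite[\S5.7]{Luk69}. If $e = n-p \geq 2$, then $G^{n,0}_{p,n}$ is holomorphic on the Riemann surface of the logarithm, and
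\[
G^{n,0}_{p,n}(Z) \sim \gamma' Z^{\vartheta'} \exp(-eZ^{1/e}), \qquad \gamma' \neq 0,
\]
uniformly on closed subsectors of $|\arg Z| < (e+1)\pi$. Here $e = 2h$. So we may define $g$ by $k(t) = g(2hx)e^{-2hx}$.
\end{proof}

\begin{lem}
\label{lem: K expansion}
Let $|\phi| < \pi/(2h)$ and $|l| \leq d-2$. Let $\Lambda$ be an admissible monoid containing all $\omega^l\lambda_m$. Then on the ray $\phi$, the function $K(\omega^l x)$ has the expansion
\[
\sum_{m \geq 1} b_m\, g(\omega^l\lambda_m x)\,[\omega^l\lambda_m].
\]
\end{lem}

\begin{proof}
We have $|\phi - l\pi/(2h)| < \pi/2$. Therefore the coefficients lie in $\cA_\phi$, and $v_m = v(\omega^l\lambda_m)$ is a fixed positive multiple of $m^{1/h}$. On the disc of radius $1$ about $re^{i\phi}$, the $m$th term of the series for $K(\omega^l x)$ is $O((mr)^{B_0}e^{-v_m(r - B_0)})$, for a constant $B_0$. The sum of these bounds over $v_m > B$ is $O(e^{-Br})$. Cauchy's estimate gives the same bound for derivatives.
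\end{proof}

Choose $\phi \in (0, \pi/(2h))$ outside a countable set, so that $v$ is injective on the monoid $\Lambda$ generated by the $\omega^l\lambda_m$ with $|l| \leq d-2$. Then $\Lambda$ is admissible. By \eqref{eq: splitting}, the function $F$ has the expansion
\begin{equation}
\label{eq: F hat}
\hat F = G\,[0] + \sum_{|l| \leq d-2}\ \sum_{m \geq 1} c_l\, b_m\, g(\omega^l\lambda_m x)\,[\omega^l\lambda_m].
\end{equation}
The exponents shown are pairwise distinct. Given finitely many series of degree $d$, we may use one $\phi$ and one $\Lambda$ for all of them. We then mark the data of the $i$th series with a subscript $i$.

\subsection{Degree at least $3$}

\begin{proof}[Proof of Theorem \ref{thm: general}(1)]
By Lemma \ref{lem: transfer}, a relation for $F$ over $\cB$ is also a relation for $\hat F$. Since $c_{2-d} \neq 0$, the support of $\hat F$ contains $\omega^{2-d}\lambda_m$ whenever $b_m \neq 0$. By hypothesis, these numbers span an infinite-dimensional $\Q$-vector space. This contradicts Proposition \ref{prop: ostrowski}.
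\end{proof}

\subsection{Degree $2$}

Now let $d = 2$, so that $h = 1$ and $\lambda_m = 4m/N$. The function $S$ is even in $z$, and it is regular at $0$ and $\infty$. Hence
\[
\rho = S - c_0 = \frac{\alpha z^4 + \beta z^2}{z^4 - 1}
\]
for some $\alpha, \beta \in \C$. We have $\alpha = \beta = 0$ exactly when $S$ has no poles. That means that each integer $u$ is a zero of one of the two sines in its numerator, which happens exactly when $\mu_1, \mu_2$ are integers of opposite parity.

By Lemmas \ref{lem: kernel} and \ref{lem: K expansion}, the function $K$ has the same expansion
\[
\hat K = \sum_{m \geq 1} b_m\, g(\lambda_m x)[\lambda_m]
\]
on both rays $\pm\pi/4$, and its coefficients lie in $\cD$. We treat several series at once, for use in \S\ref{subsec: proof independence}.

\begin{prop}
\label{prop: degree two}
Let $L_1, \dotsc, L_r$ have functional equations of degree $2$, with all $N_i/N_j \in \Q$ and all $(\alpha_i, \beta_i) \neq (0,0)$. Suppose that $(F_1, \dotsc, F_r)$ has a relation over $\cB$. Then for $\phi = \pi/4$ or for $\phi = -\pi/4$, there are linear differential operators $T_i$ with coefficients in $\cA_\phi$, not all zero, such that $\sum_i T_i\hat K_i = 0$.
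\end{prop}

\begin{proof}
All the exponents lie in a single monoid $\Z_{\geq 0}\lambda$, so \eqref{eq: F hat} holds on the ray $\pi/4$. Apply Lemma \ref{lem: transfer} to the given relation and take the coefficient of $[0]$. This shows that $G = (G_1, \dotsc, G_r)$ has a relation over $\cB$. Let $P$ be a minimal one. By Lemma \ref{lem: minimal}, we may assume that $d_1P_G \neq 0$.

Suppose first that $\alpha_1 \neq 0$. Put $G^+ = G$ and
\[
G_i^- = R_i + \Phi_i[\rho_i - \alpha_i] = R_i + \Phi_i\Big[\frac{\beta_i z^2 + \alpha_i}{z^4-1}\Big].
\]
Here \eqref{eq: sector} applies with $a = 0$ and $b = -2$, and gives the sector $-3\pi/2 < \arg x < \pi/2$. Thus $G_i^- \in \cA_{-\pi/4}$, and $G_i^+ - G_i^- = \alpha_i K_i$. Proposition \ref{prop: stokes} gives the claim with $T_i = \alpha_i\, d_iP_G$.

Otherwise $\beta_1 \neq 0$, and we use the jump across $\arg x = \pi$. By \eqref{eq: sector} with $a = 2$ and $b = 0$, the function $G$ is holomorphic for $-\pi/2 < \arg x < 3\pi/2$. The relation $P(G) = 0$ persists there for large $|x|$. Put
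\begin{align*}
G_i^-(x) &= G_i(e^{i\pi}x) = R_i(e^{i\pi}x) + \Phi_i\Big[\frac{\alpha_i z^2 + \beta_i}{z^4-1}\Big](x), \\
G_i^+(x) &= R_i(e^{i\pi}x) + \Phi_i\Big[\frac{\beta_i z^4 + \alpha_i z^2}{z^4-1}\Big](x).
\end{align*}
As before, $G_i^\pm \in \cA_{\pm\pi/4}$, and now $G_i^+ - G_i^- = \beta_i K_i$. The substitution $x \mapsto -x$ turns $P$ into a relation $\tilde P$ for $G^-$ over $\cB$, with $d_1\tilde P_{G^-} \neq 0$. Proposition \ref{prop: stokes} gives the claim with $T_i = \beta_i\, d_i\tilde P_{G^-}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: general}(2)]
If $F$ has a relation over $\cB$, then Proposition \ref{prop: degree two} gives $T \neq 0$ with $T\hat K = 0$. The coefficients of $T$ lie in $\cA_\phi$, so $T$ preserves exponents and kills each term of $\hat K$ separately. Infinitely many of these terms are non-zero, contradicting Lemma \ref{lem: finite}.
\end{proof}

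\section{Automorphic $L$-functions}
\label{sec: automorphic}

We now prove the results of the introduction. We use the following facts from the theory of Godement--Jacquet \cite{GJ72}; see also \cite[\S5.12]{IK04}. An automorphic $L$-function $L$ of degree $d$ has a functional equation of degree $d$ in the sense of Definition \ref{defn: FE}, in which
\begin{itemize}
\item $\prod_j \Gamma((s+\mu_j)/2)$ is the archimedean factor of $L$, up to an exponential function of $s$;
\item $\pi^d N$ is a positive integer;
\item $b_1 \neq 0$, and $b_1^{-1}\sum b_m m^{-u} = \prod_i L(1+u-\kappa_i, \tilde\pi_i)$.
\end{itemize}
In particular, for all but finitely many primes $p$, the series $b_1^{-1}\sum_{e \geq 0} b_{p^e}X^e$ is the inverse of a polynomial of degree exactly $d$.

\subsection{Degree $1$}

\begin{prop}
\label{prop: degree one}
Let $\chi$ be a primitive Dirichlet character and let $\kappa \in \C \smallsetminus \Z$. Then $F = \sum \chi(n)n^{-\kappa}q^n$ is not differentially algebraic.
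\end{prop}

\begin{proof}
Derivatives of differentially algebraic series are differentially algebraic. So we may assume that $w = 1-\kappa$ has $\re w > 1$. Let $c$ be the conductor of $\chi$, and put $t_m = 2\pi i m/c$. By the Lipschitz summation formula, $F$ is a non-zero multiple of
\[
U = \sum_{m \in \Z,\ (m,c) = 1} u_m, \qquad u_m = \bar\chi(m)(t - t_m)^{-w}.
\]
Suppose that $P(U) = 0$, where $P$ has order $n$, total degree $D \geq 1$, and coefficients that are entire in $t$. Continuation along a loop around $t_m$ multiplies $u_m$ by $\zeta = e^{-2\pi i w} \neq 1$ and leaves the other terms unchanged. Hence
\[
P\Big(U + (\zeta-1)\sum_{m \in E} u_m\Big) = 0
\]
for every finite set $E$ of indices. Take the alternating sum over all subsets $E$ of a set of $D$ distinct indices $m_1, \dotsc, m_D$. This gives $B(u_{m_1}, \dotsc, u_{m_D}) = 0$, where $B$ is the symmetric multilinear form attached to the degree $D$ part of $P$.

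Fix $t_0$ with $\re t_0 > 0$ at which $B$ is a non-zero form on $n$-jets. The $n$-jet of $u_m$ at $t_0$ is a non-zero multiple of
\[
\big(w(w+1)\dotsm(w+j-1)\,(t_m - t_0)^{-j}\big)_{0 \leq j \leq n}.
\]
By Vandermonde's formula, any $n+1$ of these jets form a basis of $\C^{n+1}$. Choosing $D$ disjoint sets of $n+1$ indices, we find that $B$ vanishes on a product of bases. This is a contradiction.
\end{proof}

\subsection{The classification}
\label{subsec: proof classification}

We record a consequence of Kummer theory that will be used twice. Let $h \geq 2$, and let $\Omega$ be the field generated by $\omega = e^{-i\pi/(2h)}$ and the real numbers $\ell^{1/h}$, for all primes $\ell$.

\begin{lem}
\label{lem: kummer}
For each prime $p \nmid 2h$, there is an automorphism $\tau_p$ of $\Omega$ that multiplies $p^{1/h}$ by a primitive $h$th root of unity, and fixes $\omega$ and every $\ell^{1/h}$ with $\ell \neq p$.
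\end{lem}

\begin{proof}
The field generated by the elements to be fixed contains the $h$th roots of unity and is unramified at $p$. So $X^h - p$ is irreducible over it, by Eisenstein's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main intro}]
Rational functions, modular forms and $E_2$ are differentially algebraic. The property is preserved by adding a constant, by applying $\theta$, and by taking a primitive for $\theta$. So $F_L$ is differentially algebraic when $L$ is classical. For the converse, we separate the degrees.

\emph{Degree $d \geq 3$.} Let $p$ be a large prime. If $b_{p^e}$ vanished whenever $h \nmid e$, then a polynomial of degree $d = h+1$ would be a polynomial in $X^h$. This is impossible, as $h \geq 2$. So there is an exponent $e_p$, not divisible by $h$, with $b_{p^{e_p}} \neq 0$. The numbers $p^{e_p/h}$ are linearly independent over $\Q$, as we see by applying $\tau_p - 1$ to a linear relation. By Theorem \ref{thm: general}(1), the series $F_L$ is not differentially algebraic.

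\emph{Degree $1$.} Here $L(s) = L(s+\kappa,\chi)$ for a primitive Dirichlet character $\chi$. If $F_L$ is differentially algebraic, then $\kappa \in \Z$ by Proposition \ref{prop: degree one}, and $L$ is classical.

\emph{Degree $2$.} Infinitely many $b_m$ are non-zero. By Theorem \ref{thm: general}(2), it suffices to prove the following statement.
\begin{equation}
\label{eq: parity}
\text{If $\mu_1, \mu_2$ are integers of opposite parity, then $L$ is classical.}
\end{equation}
The $L$-function of a Hecke character of a quadratic field is automorphic over $\Q$ \cite[\S12]{JL70}. This leaves two cases.

Let $L(s) = L(s+\kappa_1,\chi_1)L(s+\kappa_2,\chi_2)$, with $\chi_j$ primitive. Then $\mu_j = \kappa_j + \epsilon_j$, where $\epsilon_j \in \{0,1\}$ is the parity of $\chi_j$. So the $\kappa_j$ are integers, say with $\kappa_1 \geq \kappa_2$. The integer $k = \kappa_1 - \kappa_2 + 1$ satisfies $\chi_1\chi_2(-1) = (-1)^k$. Therefore
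\[
n^{\kappa_1}a_n = \sum_{e \mid n} \chi_1(n/e)\chi_2(e)e^{k-1}
\]
is the $n$th coefficient of an Eisenstein series of weight $k$, possibly a multiple of $E_2$.

Let $L(s) = L(s+\kappa,\pi)$, with $\pi$ cuspidal on $\GL_2(\A_\Q)$. After changing $\kappa$, we may assume that $\pi$ has central character of finite order. Suppose that $\pi_\infty$ is the principal series attached to the characters $\mathrm{sgn}^{\epsilon_j}|\cdot|^{s_j}$. Then $\mu_j = \kappa + s_j + \epsilon_j$, and $|\re(s_1 - s_2)| < 1$ by unitarity. Our assumption forces $s_1 = s_2$ and $\epsilon_1 \neq \epsilon_2$, so $\pi$ comes from a holomorphic newform of weight $1$. Otherwise $\pi_\infty$ is a discrete series, and $\pi$ comes from a holomorphic newform of weight at least $2$. In both cases $L(s) = L(f,s+\mu)$, where $L(f,s)$ is Hecke's $L$-function of the newform, with gamma factor $\Gamma(s)$. Hence $\{\mu_1,\mu_2\} = \{\mu,\mu+1\}$ and $\mu \in \Z$. This proves \eqref{eq: parity}.
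\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: examples}]
The function $\zeta_K$ has degree $[K:\Q]$. It is classical when $K$ is $\Q$ or imaginary quadratic, while $\mu_1 = \mu_2 = 0$ when $K$ is real quadratic. This gives (1). A Maass form of weight $0$ has $\epsilon_1 = \epsilon_2$, so the last paragraph of the proof above shows that Theorem \ref{thm: general}(2) applies. This gives (2). For (3), use the automorphy of symmetric powers, due to Newton--Thorne \cite{NT21}.
\end{proof}

\subsection{Differential independence}
\label{subsec: proof independence}

Let $L_i(s) = L(s+\kappa_i,\pi_i)$ be as in Theorem \ref{thm: independence intro}, with $q$-series $F_i$. The ratios $N_i/N_j$ are rational, and
\[
b_{i,m} = b_{i,1}\,\overline{a_{\pi_i}(m)}\,m^{\kappa_i-1}.
\]
Let $m_0$ be the product of $2h$ with the numerators and denominators of all $N_i/N_j$. We first convert a differential relation into a linear relation among the $b_{i,m}$.

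\begin{lem}
\label{lem: dual relation}
Suppose that $(F_1, \dotsc, F_r)$ has a relation over $\cB$. Then there are a non-empty set $I$ of indices, an angle $\phi$, a number $\xi \neq 0$ with $|\phi + \arg\xi| < \pi/2$, and non-zero operators $T_i$ with coefficients in $\cA_\phi$, such that
\begin{equation}
\label{eq: dual relation}
\sum_{i \in I} b_{i,m}\, T_i\big(g_i(\xi m^{1/h}x)\,e^{-\xi m^{1/h}x}\big) = 0
\end{equation}
for all large squarefree $m$ prime to $m_0$.
\end{lem}

\begin{proof}
Let $d = 2$. By \eqref{eq: parity}, Proposition \ref{prop: degree two} applies. Among the $i$ with $T_i \neq 0$, let $N$ be the largest $N_i$, and let $I$ be the set of indices attaining it. Take the coefficient of $[4m/N]$ in $\sum T_i\hat K_i = 0$. An index with $N_i < N$ does not contribute, because $mN_i/N$ is not an integer. This gives \eqref{eq: dual relation} with $\xi = 4/N$.

Let $d \geq 3$, and use the expansions \eqref{eq: F hat}. By Lemma \ref{lem: transfer}, the tuple $\hat F$ has a relation over $\cB$. Let $P$ be a minimal one. Among the $i$ with $d_iP_{\hat F} \neq 0$, let $N$ be the largest $N_i$. Let $\mu$ be the smallest exponent occurring in an operator $d_iP_{\hat F}$ with $N_i = N$, and let $I$ be the set of those $i$ with $N_i = N$ for which it occurs. For $i \in I$, let $T_i$ be $c_{i,2-d}$ times the coefficient of $[\mu]$ in $d_iP_{\hat F}$. Finally, put
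\[
\xi = 2h\,\omega^{2-d}(2/N)^{1/h}.
\]

The non-zero exponents in $\hat F_i$ are among the numbers
\[
\xi\,\omega^{l+d-2}\,(m'N/N_i)^{1/h}, \qquad |l| \leq d-2, \quad m' \geq 1,
\]
so $\Lambda \subset \xi\Omega$. For $m > 1$ squarefree and prime to $m_0$, use Lemma \ref{lem: kummer} to define
\[
\chi(\lambda) = \Big(\prod_{p \mid m}(\tau_p - 1)\Big)(\lambda/\xi).
\]
This additive map is non-zero at $\lambda^* = \xi m^{1/h}$. It kills each of the exponents above for which $m \nmid m'$.

Since $\phi > 0$, the number $v(\omega^l)$ is smallest for $l = 2-d$. Thus every exponent in $D_\chi\hat F_i$ has $v \geq (N/N_i)^{1/h}v(\lambda^*)$. If $N_i < N$, this exceeds $v(\lambda^* + \mu)$ once $m$ is large. If $N_i = N$, then no exponent in $D_\chi\hat F_i$ is smaller than $\lambda^*$. So the coefficient of $[\lambda^* + \mu]$ in the identity of Proposition \ref{prop: ostrowski} receives contributions only from $I$. Dividing it by $\chi(\lambda^*)$ gives \eqref{eq: dual relation}.
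\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: independence intro}]
Suppose that the $F_i$ are dependent, and apply Lemma \ref{lem: dual relation}. Fix $x_0$ far out on the ray $\phi$, such that no leading coefficient of a $T_i$ vanishes at $x_0$. By analytic continuation, \eqref{eq: dual relation} holds at $x_0$ for all the $m$ in question.

By Lemma \ref{lem: kernel} and Cauchy's estimate, $g_i(x) \sim \gamma_i x^{\vartheta_i}$ and $g_i^{(j)}(x) = O(|x^{\vartheta_i - j}|)$ for $|\arg x| \leq \pi/2$. So as $m \to \infty$, the dominant part of the $i$th term of \eqref{eq: dual relation} comes from applying the highest derivative in $T_i$ to the exponential. After dividing by $e^{-\xi m^{1/h}x_0}$, we obtain
\[
\sum_{i \in I} (\delta_i + o(1))\,f_i(m) = 0, \qquad f_i(m) = \overline{a_{\pi_i}(m)}\,m^{\eta_i},
\]
with constants $\delta_i \neq 0$ and $\eta_i \in \C$. The functions $f_i$ are multiplicative.

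By (a), the vector $(f_i(p))_{i \in I}$ is non-zero for infinitely many primes $p$. Scale these vectors to have norm $1$, and pass to a convergent subsequence. Fix a squarefree $n$ prime to $m_0$, put $m = pn$, and let $p \to \infty$ along the subsequence. We get
\[
\sum_{i \in I} \delta'_i f_i(n) = 0,
\]
where the $\delta'_i$ do not depend on $n$ and are not all zero.

Among the non-trivial relations of this kind that hold for all squarefree $n$ prime to some integer $m_1$, choose one with the fewest terms. It involves at least two indices $i \neq j$, since $f_i(1) = 1$. By (b), there is a prime $\ell \nmid m_1$ with $f_i(\ell) \neq f_j(\ell)$. Subtract $f_j(\ell)$ times the relation at $n$ from the relation at $\ell n$. The result is a shorter non-trivial relation, valid for squarefree $n$ prime to $\ell m_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: maass}]
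None of the $L$-functions is classical, by Corollary \ref{cor: examples}(2). Rankin--Selberg theory for $\GL_2$ gives two facts as $s \to 1^+$. The sum $\sum_p |a_j(p)|^2p^{-s}$, which converges for $s>1$, tends to infinity. For $i \neq j$ and $\re\beta = 0$, the real part of $\sum_p a_i(p)\overline{a_j(p)}p^{-s-\beta}$ stays bounded above. The first fact gives (a), and also (b) for $\re\beta \neq 0$. The two together give (b) for $\re\beta = 0$.
\end{proof}

\end{document}
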